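\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main-result}{Main Result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Lazy Best-Response Dynamics and Approximate Pure Equilibria\\ in Subadditive Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $m$ items are sold to $n$ subadditive bidders in simultaneous second-price auctions, pure equilibria without overbidding have high welfare, but they need not exist. D\"utting and Kesselheim showed that best-response dynamics obtain an $\Omega(1/\log m)$ fraction of the optimal welfare without converging, and that they cannot guarantee more than $O(\log\log m/\log m)$.

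We show that bidders with inertia do exponentially better. We give a deterministic, decentralized rule under which an activated bidder either passes or plays a $(1-\epsilon)$-best response, and never overbids on any set by more than a factor $1+o(1)$. For every activation order, the welfare is an $\Omega(1/\log\log m)$ fraction of the optimum throughout all but $m^{o(1)}$ rounds. The dynamics also converge, and their limit is an $O(\log\log m)$-approximate pure Nash equilibrium.

Building on this, we prove that $O(\log\log\min\{n,m\})$-approximate pure equilibria with almost no overbidding always exist. Earlier techniques give a factor $O(\log m)$. Finally, we show that neither passing nor near-best responses would suffice alone.
\end{abstract}

\section{Introduction}

A simple way to run a combinatorial auction is to sell every item in a second-price auction of its own. This format, \emph{item bidding}, has strong guarantees at equilibrium. Even for subadditive valuations, a pure Nash equilibrium without overbidding achieves half of the optimal welfare \cite{BR11}. But such an equilibrium may fail to exist, and finding one takes exponential communication \cite{DFK15}.

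D\"utting and Kesselheim \cite{DK17} therefore asked what bidders achieve when they simply take turns responding to the current prices. For fractionally subadditive (XOS) valuations the answer is a constant fraction of the optimum. For subadditive valuations they obtained $\Omega(1/\log m)$, which reflects the loss in approximating a subadditive function by an additive one. They also showed that best-response dynamics cannot do much better.

Two questions remain. Can myopic bidders get past this logarithmic barrier? And can they reach any state that is reasonably stable? We answer both positively. The main change is that a bidder who is doing well enough may stay where she is.

\subsection{The Setting}

There are $n$ bidders and a set $M$ of $m$ items. Logarithms are binary, and we take $n,m\ge4$ so that iterated logarithms are positive. Each valuation $v_i\colon2^M\to\mathbb R_{\ge0}$ is monotone, has $v_i(\emptyset)=0$, and is \emph{subadditive}: $v_i(X\cup Y)\le v_i(X)+v_i(Y)$. For a vector $x\in\mathbb R^M$ we write $x(X)=\sum_{j\in X}x_j$. A \emph{demand set} at prices $x$ maximizes $v_i(X)-x(X)$, and a demand query returns one.

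Bidder $i$ submits a vector $b_i\in\mathbb R^M_{\ge0}$. Each item goes to its highest bidder at the second-highest bid. Ties follow a fixed priority order, and an item without a positive bid stays unsold. The \emph{prices} faced by bidder $i$ are $p_j=\max_{k\ne i}b_{k,j}$. If she wins $S_i(b)$, her utility and her best-response utility are
\[
u_i(b)=v_i(S_i(b))-p(S_i(b)),\qquad u_i^*(b)=\max_{X\subseteq M}\big(v_i(X)-p(X)\big).
\]
The social welfare is $SW(b)=\sum_iv_i(S_i(b))$, and $OPT$ is the largest welfare of any allocation.

In each step $s\ge1$ one bidder is activated and updates her bid, which produces the profile $b^s$. The order is arbitrary as long as everybody is activated infinitely often. We cut time into \emph{rounds}: a round ends as soon as every bidder has been activated in it.

\subsection{Lazy Best-Response Dynamics}

If bids are unrestricted, any allocation of all items can be made an equilibrium by letting the winners bid enormous amounts. As usual, we therefore limit overbidding.

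\begin{definition}
A bid $b_i$ is \emph{$\beta$-conservative} if $b_i(X)\le\beta\, v_i(X)$ for every $X\subseteq M$.
\end{definition}

The case $\beta=1$ is strong no-overbidding. We will have $\beta=1+o(1)$.

\begin{definition}
A bid $b_i$ is a \emph{$\rho$-best response} if $u_i(b)\ge\rho\,u_i^*(b)$. A profile $b$ is an \emph{$\alpha$-approximate pure Nash equilibrium} if $u_i^*(b)\le\alpha\,u_i(b)$ for all $i$.
\end{definition}

Deviations are not required to be conservative. Considering each bidder's deviation to her bundle in an optimal allocation shows that a $\beta$-conservative $\alpha$-approximate equilibrium has welfare at least $OPT/(\alpha+\beta)$.

We say that a bidder \emph{holds} an item if she has won it in every step since her last activation, or since the start if she has not yet been activated.

\begin{definition}
A bidder \emph{passes} if she keeps her bids on the items she holds and cancels her other bids. In a \emph{lazy $\rho$-best-response dynamic}, each update is a pass or a $\rho$-best response.
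\end{definition}

\subsection{Our Results}

Our first result is a bidding rule that we call the \emph{markup rule}. A bidder asks what she would demand if prices were multiplied by larger and larger factors, and then bids a multiple of the prices on one of these demand sets. She uses only her own valuation, her own past bids and winnings, and the current prices.

\begin{main-result}\label{mr:dynamics}
Fix $\epsilon\in(0,1)$. For subadditive bidders, the markup rule is a lazy $(1-\epsilon)$-best-response dynamic with $(1+1/\log m)$-conservative bids and $O(\log\log m)$ demand and value queries per update. For every activation order,
\[
SW(b^s)=\Omega\Big(\frac1{\log\log m}\Big)\cdot OPT
\]
at every step of all but $m^{o(1)}$ rounds, and the dynamic converges to an $O(\log\log m)$-approximate pure Nash equilibrium.
\end{main-result}

The number of exceptional rounds depends neither on $n$ nor on the values. By comparison, the guarantee of \cite{DK17} has only one exceptional round but loses an exponentially larger factor. It also depends on the order: they show that adversarial activation can keep their dynamics at an $O(1/n)$ fraction of the optimum for exponentially many rounds, even for XOS valuations.

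Our second result removes the dependence on $m$ from the existence statement.

\begin{main-result}\label{mr:existence}
For subadditive bidders and every $\eta\in(0,1]$, there is a $(1+\eta)$-conservative $\alpha$-approximate pure Nash equilibrium with
\[
\alpha=O\big(\log\log\min\{n,m\}+\log(1/\eta)\big).
\]
\end{main-result}

The guarantee holds for every bidder, however small her values are compared with those of the others. Our third result shows that the improvement in Main Result~\ref{mr:dynamics} needs both passing and approximate responses, and that the slight overbidding does not explain it.

\begin{main-result}\label{mr:lower}
Even with $2$-conservative bids, the average welfare can be limited to $O(\log\log m/\log m)\cdot OPT$ for all lazy dynamics with exact best responses. The same holds for all round-robin $\rho$-best-response dynamics without passing, for any fixed $\rho>1/2$.
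\end{main-result}

The idea behind the positive results is as follows. Earlier analyses need a bidder's bids to add up to a good fraction of her value, and this costs a factor $\log m$. Our bids may be far below the value. They only have to make it more expensive for the others to ruin a bundle than it was for the bidder to acquire it. This yields a potential function. A bundle that can be protected in this way is found by repeatedly squaring the markup, which takes $O(\log\log m)$ attempts.

\subsection{Related Work}

Christodoulou, Kov\'acs, and Schapira \cite{CKS16} began the equilibrium analysis of item bidding. They proved that pure equilibria exist for XOS valuations, with the sum of the winning bids as a potential. Welfare bounds for subadditive valuations are due to Bhawalkar and Roughgarden \cite{BR11} and Feldman et al.~\cite{FFGL13}. Closest to this paper is \cite{DK17}, from which we take the model, a basic property of demand sets, and the construction behind our lower bounds. Dynamics in which players ignore small improvements are well studied in congestion games \cite{CS11}.

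Anshelevich and Sekar \cite{AS15} showed that exact equilibria for subadditive bidders can require overbidding by a factor of order $\sqrt m$. When values depend only on the number of items, they found $2$-approximate equilibria with overbidding factor $4$. For general subadditive valuations, an $O(\log m)$-approximate equilibrium follows by combining the potential of \cite{CKS16} with the bid updates of \cite{DK17}. We know of no better earlier bound.

Telescoping over doubly exponential scales was introduced by D\"utting, Kesselheim, and Lucier \cite{DKL20} for their $O(\log\log m)$ prophet inequality, and our markup sequence adapts that idea. Constant approximations of the welfare are known offline \cite{Feige09} and online with known priors \cite{CC23}. These come from allocation algorithms and do not give stable bids.

Very recently, Feige and Fine \cite{FF26} and Neogi, Pashkovich, and Swamy \cite{NPS26} proved constant maximin share guarantees for subadditive valuations. Two ideas here also appear in their work. One is a local search, going back to Ghodsi et al.~\cite{GHSSY18}, whose potential measures lost items by prices. The other is the distinction between bidders who can be priced out and bidders who have many nearly disjoint good bundles, on which Section~\ref{sec:existence} is modeled. In those papers prices serve only the analysis. Here each price must be bid by the owner of the item, within her own value.

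\section{Achieving Stable and Conservative Bids}\label{sec:rule}

We first describe how bids are composed and changed, and then state the markup rule. The construction has two parameters: $\eta\in(0,1]$ controls overbidding, and $T\ge2$ trades speed against quality. Let
\[
\gamma=\frac{\eta}{2(\log T+3)}\le\frac18 .
\]

\subsection{Markups and Offers}

Call an index $t$ \emph{low} if $\lambda_t<24/\gamma$ and \emph{high} otherwise, where the \emph{markups} are $\lambda_0=1$, $\lambda_1=1+\eta/2$, and, for $t\ge1$,
\[
\lambda_{t+1}=
\begin{cases}
2\lambda_t-1&\text{if $t$ is low},\\
r_t\lambda_t,\ \text{ with } r_t=\min\{\gamma\lambda_t/12,\;T\},&\text{if $t$ is high}.
\end{cases}
\]
For high $t$ we have $t\ge2$, $2\le r_t\le T$, and $\lambda_t-\lambda_{t-1}\ge\lambda_t/3$.

Along the low indices $t\ge1$, the quantity $\lambda_t-1$ doubles. After that, $\gamma\lambda_t/12\ge2$ is squared until it reaches $T$, and from then on it is multiplied by $T$. Hence the least index $K$ with $\lambda_K\ge\Lambda$ satisfies
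\begin{equation}\label{eq:K}
K=O\Big(\log\frac2\eta+\log\log(2T)+\frac{\log\Lambda}{\log T}\Big).
\end{equation}

Each bidder maintains a list of \emph{offers}. An offer consists of a vector $c\ge0$ with support $D$, a \emph{live set} $A\subseteq D$, and a number $\varphi\le c(D)$. At first $A=D$. An item leaves $A$ for good once the bidder is outbid on it. The \emph{stake} of the offer is
\[
\max\{0,\ \varphi-c(D\setminus A)\}\le c(A).
\]
An offer is either \emph{firm}, in which case $\varphi=c(D)$, or \emph{tentative}, in which case it also has a \emph{size} $\Delta>0$. Our potential $\Phi$ is the sum of all stakes of all bidders.

The start $b^0$ may be any $1$-conservative profile. Each bidder begins with one firm offer, consisting of her winning bids. Whenever she is activated, she bids the sum of her offers, each restricted to its live set. We write $A_i$ for the union of bidder $i$'s live sets. We also let $h_i$ be the maximum of $b_i(A_i)$ and the sizes of her tentative offers that have positive stake.

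\subsection{Raising a Bid}

Consider bidder $i$ facing prices $p$. Given a strictly positive vector $q\ge p$, let
\[
g(\lambda)=\max_{X\subseteq M}\big(v_i(X)-\lambda q(X)\big).
\]
For $\Delta>0$, a \emph{$(q,\Delta)$-raise} is available if $h_i\le\Delta/2$ and $g(\lambda_t)-g(\lambda_{t+1})\ge\Delta$ for some $t$. To perform it, take the least such $t$ and a demand set $D$ at prices $\lambda_tq$.
\begin{itemize}
\item If $t$ is low, discard all offers. Make the firm offer $c=\mu q$ on $D$, where $\mu=\max\{\lambda_t,\lambda_1\}$.
\item If $t$ is high, discard the tentative offers that have stake zero or size at most $\Delta/(4T)$, and keep all other offers. Add the tentative offer $c=\gamma\lambda_tq$ on $D$, with size $\Delta$ and $\varphi=\gamma\Delta/(2r_t)$.
\end{itemize}

Let us record what happens in any sequence of passes and raises. A new offer has $c_j>p_j$ on $D$, so a bidder increases her bid only on items that she then wins. Consequently, the competing bids on an item do not increase while it is in a live set, and every offer would win its live set by itself. So discarding some offers does not affect the others, and $A_i$ is exactly the set of items that $i$ holds. Her bid on $j\in A_i$ is the sum of $c_j$ over her offers in which $j$ is live.

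Evaluating $D$ at the markup $\lambda_{t+1}$ gives
\begin{equation}\label{eq:lowerq}
(\lambda_{t+1}-\lambda_t)\,q(D)\ge g(\lambda_t)-g(\lambda_{t+1})\ge\Delta .
\end{equation}
For high $t$, evaluating $D$ at $\lambda_{t-1}$ gives $(\lambda_t-\lambda_{t-1})q(D)\le g(\lambda_{t-1})-g(\lambda_t)<\Delta$. Together with \eqref{eq:lowerq} and $r_t\le\gamma\lambda_t/12$, this shows that a tentative offer satisfies
\begin{equation}\label{eq:upperq}
q(D)\le\frac{3\Delta}{\lambda_t}\le\frac\varphi2
\qquad\text{and}\qquad
2\varphi\le c(D)\le3\gamma\Delta .
\end{equation}

The next three lemmas apply to any sequence of passes and raises. The first one bounds overbidding.

\begin{lemma}\label{lem:conservative}
The sizes of any two tentative offers of a bidder differ by a factor of at least $2$. All bids are $(1+\eta)$-conservative, and $0\le\Phi\le2\,OPT$.
\end{lemma}

\begin{proof}
When a tentative offer of size $\Delta$ is added, the tentative offers that are kept have sizes above $\Delta/(4T)$ and at most $h_i\le\Delta/2$. By induction this proves the first claim. It also shows that a bidder has at most $\log T+3$ tentative offers. She has at most one firm offer.

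Let $D$ be a demand set at prices $\lambda_tq$, and let $X\subseteq D$. By subadditivity and the optimality of $D$,
\[
v_i(X)\ge v_i(D)-v_i(D\setminus X)\ge\lambda_tq(X).
\]
By monotonicity, a firm offer is therefore $(1+\eta/2)$-conservative and a tentative offer is $\gamma$-conservative. These factors add up to at most $1+\eta/2+\gamma(\log T+3)=1+\eta$. Finally, $\Phi\le\sum_ib_i(A_i)\le2\sum_iv_i(A_i)\le2\,OPT$.
\end{proof}

The second lemma says that a tentative offer remains valuable as long as its stake is positive.

\begin{lemma}\label{lem:robust}
A tentative offer of bidder $i$ with positive stake satisfies $v_i(A)\ge\Delta/2$. It also satisfies $v_i(A\setminus W)\ge\Delta/4$ whenever $c(W)\le c(D)/(12T)$. In particular, $h_i\le2v_i(A_i)$.
\end{lemma}

\begin{proof}
Take $q$, $g$, and $t$ from the time at which the offer was made. For $L\subseteq D$ we have $v_i(L)\le g(\lambda_{t+1})+\lambda_{t+1}q(L)$, while $v_i(D)\ge g(\lambda_t)$. Hence
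\[
v_i(D\setminus L)\ge v_i(D)-v_i(L)\ge\Delta-\lambda_{t+1}q(L)=\Delta-\frac{r_t}{\gamma}\,c(L).
\]
A positive stake means $c(D\setminus A)<\gamma\Delta/(2r_t)$. By \eqref{eq:upperq}, $c(W)\le\gamma\Delta/(4r_t)$. The two bounds follow with $L=D\setminus A$ and $L=(D\setminus A)\cup(D\cap W)$. For the last claim, note also that $b_i(A_i)\le2v_i(A_i)$ by Lemma~\ref{lem:conservative}.
\end{proof}

The third lemma shows that every raise makes progress. Let $\pi_j=\max_kb_{k,j}$ denote the highest bid on item $j$. The \emph{lift} of an update that changes $\pi$ to $\pi'$ is $\sum_j\max\{0,\pi'_j-\pi_j\}$.

\begin{lemma}\label{lem:potential}
A pass has lift zero and does not change $\Phi$. A $(q,\Delta)$-raise increases $\Phi$ by an amount $G$ with
\[
G\ge\frac{\gamma\Delta}{8T}\qquad\text{and}\qquad G\ge\frac\eta4\,p(D),
\]
and its lift is at most $24\,T\,G$.
\end{lemma}

\begin{proof}
A pass only lowers bids and changes no live set. In a raise by bidder $i$, the other bidders lose only items of $D$. If $j\in D$ was held by $k\ne i$, then losing it reduces $k$'s stakes by at most $b_{k,j}=p_j$ in total. So the other bidders' stakes fall by at most $p(D)$.

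Suppose $t$ is low. Then $\mu-1=\lambda_{t+1}-\lambda_t\ge\eta/2$, and \eqref{eq:lowerq} gives
\[
c(D)-p(D)\ge(\mu-1)\,q(D)\ge\max\{\Delta,\ \eta\,p(D)/2\}.
\]
The new stake is $c(D)$. The discarded stakes total at most $b_i(A_i)\le\Delta/2$. Thus $G\ge(c(D)-p(D))/2$, which implies both bounds. The lift is at most $c(D)-p(D)\le2G$.

Suppose $t$ is high. A tentative offer of size $\Delta'$ has stake at most $\gamma\Delta'/4$. By Lemma~\ref{lem:conservative}, the sizes that are at most $\Delta/(4T)$ sum to at most $\Delta/(2T)$. So the discarded stakes total at most $\gamma\Delta/(8T)\le\varphi/4$. The new stake is $\varphi$, and $p(D)\le\varphi/2$ by \eqref{eq:upperq}. Thus $G\ge\varphi/4$, which again implies both bounds. The lift is at most $c(D)\le3\gamma\Delta\le24\,T\,G$.
\end{proof}

\subsection{The Markup Rule}

Fix $\epsilon\in(0,1)$. Let $K$ be the least index with $\lambda_K\ge4m/\epsilon$, and put $\alpha=8K/\epsilon$. An activated bidder $i$ computes her best-response utility $u^*$. If $u^*\le\alpha\,v_i(A_i)$, she passes. Otherwise she performs the $(q,\Delta)$-raise with
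\[
q_j=p_j+\frac{\epsilon u^*}{4m}\quad(j\in M),\qquad
\Delta=\frac{\epsilon u^*}{2K}=\frac{4u^*}{\alpha}.
\]

\begin{proposition}\label{prop:rule}
The raise prescribed by the markup rule is available, is a $(1-\epsilon)$-best response, and can be computed with $O(K)$ demand and value queries.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:robust}, $h_i\le2v_i(A_i)<2u^*/\alpha=\Delta/2$. We have $g(\lambda_0)\ge(1-\epsilon/4)u^*\ge K\Delta$. At markup $\lambda_K$, every nonempty set $X$ costs at least $p(X)+u^*$, so $g(\lambda_K)=0$. Hence $g$ drops by at least $\Delta$ at some index below $K$. The first such index $t$ is found by evaluating $g(\lambda_0),\dots,g(\lambda_K)$.

After the raise, the bidder wins $D$ and possibly some items that she held before. The latter cost at most $h_i\le\Delta/2$. Her utility is therefore at least
\[
v_i(D)-p(D)-\frac\Delta2\ \ge\ g(\lambda_t)-\frac\Delta2\ \ge\ g(\lambda_0)-t\Delta-\frac\Delta2\ \ge\ \Big(1-\frac\epsilon4\Big)u^*-K\Delta\ \ge\ (1-\epsilon)u^*.\qedhere
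\]
\end{proof}

\section{Welfare Guarantees and Convergence}\label{sec:welfare}

In this section all bidders follow the markup rule, from any $1$-conservative start and in any activation order.

\begin{theorem}\label{thm:welfare}
In all but at most $24\alpha T/\gamma$ rounds, every step $s$ satisfies $SW(b^s)\ge OPT/(2\alpha+4)$.
\end{theorem}

\begin{theorem}\label{thm:convergence}
After finitely many steps the bids stop changing and form a $(1+\eta)$-conservative $\alpha$-approximate pure Nash equilibrium. If bidders also pass whenever $u^*\le\delta$, for some $\delta>0$, then there are at most $\frac{4\alpha T}{\gamma}\cdot\frac{OPT}{\delta}$ raises, and the final profile satisfies $u_i^*(b)\le\max\{\alpha\,u_i(b),\delta\}$ for all $i$.
\end{theorem}

To obtain Main Result~\ref{mr:dynamics}, take $\eta=1/\log m$ and $T=m^{1/\log\log m}$. For fixed $\epsilon$, \eqref{eq:K} gives $\alpha=O(\log\log m)$, and then $24\alpha T/\gamma=m^{o(1)}$. With round-robin activation, the second part of Theorem~\ref{thm:convergence} shows that polynomially many queries suffice to reach an approximate equilibrium up to an additive error of $OPT/\mathrm{poly}(n,m)$.

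\subsection{Proof of Theorem~\ref{thm:welfare}}

We show that low welfare at any step forces the potential to grow substantially by the end of the next round. Let $\Phi^s$ be the potential after step $s$, and put $\Gamma=3\alpha T/\gamma$.

\begin{lemma}\label{lem:window}
If every bidder is activated in the steps $s+1,\dots,s'$, then
\[
OPT\le(\alpha+2)\,SW(b^s)+\Gamma\,(\Phi^{s'}-\Phi^s).
\]
\end{lemma}

\begin{proof}
Let $O_1,\dots,O_n$ be an optimal allocation. Let $\pi$ be the vector of highest bids in $b^s$, and let $\ell_j$ be the sum of all increases of the highest bid on $j$ in the steps $s+1,\dots,s'$. In these steps no bidder faces prices above $\pi+\ell$. So at bidder $i$'s first activation after step $s$, her best-response utility $u_i^*$ is at least $v_i(O_i)-\pi(O_i)-\ell(O_i)$. Summing over the bidders,
\begin{equation}\label{eq:smooth}
OPT\le\sum_iu_i^*+\pi(M)+\ell(M).
\end{equation}

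By Lemma~\ref{lem:conservative}, $\pi(M)\le2\,SW(b^s)$. By Lemma~\ref{lem:potential}, $\ell(M)\le24T(\Phi^{s'}-\Phi^s)$, and $24T\le\alpha T/\gamma$.

If bidder $i$ passes at this activation, then $u_i^*\le\alpha v_i(A_i)\le\alpha v_i(S_i(b^s))$, because she has been winning $A_i$ since step $s$ or earlier. If she raises and thereby increases $\Phi$ by $G$, then Lemma~\ref{lem:potential} gives
\begin{equation}\label{eq:ustar}
u_i^*=\frac{\alpha\Delta}{4}\le\frac{2\alpha T}{\gamma}\,G .
\end{equation}
Hence $\sum_iu_i^*\le\alpha\,SW(b^s)+(2\alpha T/\gamma)(\Phi^{s'}-\Phi^s)$. Substituting these bounds into \eqref{eq:smooth} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
For each round that violates the bound, pick a violating step $s$ in it, and let $s'$ be the last step of the following round. Lemma~\ref{lem:window} gives $\Phi^{s'}-\Phi^s>OPT/(2\Gamma)$. Each step belongs to at most two of the intervals $(s,s']$. Since $\Phi$ is nondecreasing and stays in $[0,2\,OPT]$, there are at most $8\Gamma=24\alpha T/\gamma$ such rounds.
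\end{proof}

\subsection{Proof of Theorem~\ref{thm:convergence}}

We state the termination argument in a form that we can use again later.

\begin{lemma}\label{lem:finite}
Fix $\kappa>0$. A sequence of passes and raises in which every raise has $\Delta\ge\kappa u^*$ contains finitely many raises.
\end{lemma}

\begin{proof}
In a raise, $v_i(D)\ge g(\lambda_t)\ge\Delta>0$. By Lemma~\ref{lem:potential},
\[
v_i(D)\le u^*+p(D)\le\Big(\frac{8T}{\kappa\gamma}+\frac4\eta\Big)G .
\]
The valuations take finitely many positive values, so $G$ is bounded away from zero. But $\Phi\le2\,OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
By Lemma~\ref{lem:finite}, from some step on all updates are passes. Once every bidder has passed after that step, bidder $i$ bids only on $A_i$ and the profile no longer changes. The sets $A_i$ are disjoint, so nobody pays anything and $u_i(b)=v_i(A_i)$. Since every bidder passes again at this profile, $u_i^*(b)\le\alpha u_i(b)$.

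With the tolerance $\delta$, the same argument gives $u_i^*(b)\le\max\{\alpha u_i(b),\delta\}$. By \eqref{eq:ustar}, each raise then increases $\Phi$ by at least $\gamma\delta/(2\alpha T)$, which bounds the number of raises.
\end{proof}

\section{Equilibria for Any Number of Items}\label{sec:existence}

Theorem~\ref{thm:convergence} with $T=m$ and $\epsilon=1/2$ gives an equilibrium with $\alpha=O(\log\log m+\log(1/\eta))$. The next theorem completes Main Result~\ref{mr:existence}.

\begin{theorem}\label{thm:existence}
For every $\eta\in(0,1]$ there is a $(1+\eta)$-conservative $\alpha$-approximate pure Nash equilibrium with $\alpha=O(\log\log n+\log(1/\eta))$.
\end{theorem}

The plan is to use only markups that are polynomial in $n$. A bidder who is dissatisfied but cannot raise then has many nearly disjoint good bundles. All such bidders can be served in one final step that barely harms the others.

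\subsection{Proof of Theorem~\ref{thm:existence}}

We need one known result. It is Lemma~1.2 of Feige and Fine \cite{FF26} with entitlements $b_i=1/N$ and $b_i'=1/N^2$. For these values $k_i=N+1$ in their notation, so their set of unserved agents is empty. They attribute the case of equal entitlements to Seddighin and Seddighin \cite{SS25}, who build on \cite{Feige09}.

\begin{lemma}[\cite{FF26,SS25}]\label{lem:spread}
Consider at most $N$ agents with monotone, normalized, subadditive valuations $w_a$ and targets $z_a\ge0$. Suppose that for every agent $a$ and every probability vector $y$ on $M$ there is a set $X$ with $y(X)\le1/N^2$ and $w_a(X)\ge z_a$. Then there are pairwise disjoint sets $B_a$ with $w_a(B_a)\ge z_a/2$ for all $a$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Use the offers and raises of Section~\ref{sec:rule} with $T=n$ and with $\eta/2$ in place of $\eta$. Put $R=12n^2$ and $N=nR$. Let $K$ now be the least index with $\lambda_K\ge\max\{2N^2,2/\eta\}$, and write $\lambda=\lambda_K$. By \eqref{eq:K}, $K=O(\log\log n+\log(1/\eta))$.

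\emph{Step 1: Raising as long as possible.}
Start from zero bids. At any profile, let $\Delta_i=u_i^*/(4K)$. If some bidder $i$ with $u_i^*>0$ has an available $(q,\Delta_i)$-raise for some $q$, let her perform it, and then let all bidders pass. By Lemma~\ref{lem:finite} this process stops. It does so at a $(1+\eta/2)$-conservative profile $b$ in which each bidder $i$ bids only on $A_i$.

From now on, $u_i^*$, $\Delta_i$, $h_i$, and the prices $p^i$ faced by $i$ refer to $b$. Call a bidder with $u_i^*>0$ \emph{settled} if $h_i>\Delta_i/2$, and \emph{flexible} otherwise.

\emph{Step 2: Many bundles for the flexible bidders.}
For a flexible bidder $i$ define
\[
w_i(X)=\max_{Y\subseteq X}\big(v_i(Y)-\lambda p^i(Y)\big).
\]
This function is monotone, normalized, and subadditive. Let $y$ be a strictly positive probability vector, and put $q=p^i+(u_i^*/4)\,y$. No $(q,\Delta_i)$-raise is available, so every drop of $g$ between consecutive markups is less than $\Delta_i$. Hence
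\[
g(\lambda)\ge g(1)-K\Delta_i\ge\tfrac34u_i^*-\tfrac14u_i^*=\tfrac12u_i^* .
\]
So some set $X$ satisfies $v_i(X)-\lambda p^i(X)-\lambda u_i^*y(X)/4\ge u_i^*/2$. In particular $w_i(X)\ge u_i^*/2$. Since $v_i(X)-\lambda p^i(X)\le u_i^*$, we also get $y(X)\le2/\lambda\le1/N^2$. There are finitely many sets, so by taking limits such a set exists for every probability vector $y$.

Apply Lemma~\ref{lem:spread} to $R$ copies of each flexible bidder. This yields pairwise disjoint sets $B_{i,e}$, for $e=1,\dots,R$, with $w_i(B_{i,e})\ge u_i^*/4$. Replace each $B_{i,e}$ by an inclusion-minimal subset that attains the maximum defining $w_i(B_{i,e})$. By minimality and subadditivity,
\begin{equation}\label{eq:bonus}
v_i(B_{i,e})\ge u_i^*/4
\qquad\text{and}\qquad
v_i(X)>\lambda p^i(X)\quad\text{for all nonempty }X\subseteq B_{i,e}.
\end{equation}

\emph{Step 3: A choice that spares the settled bidders.}
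The sets $W_e=\bigcup_iB_{i,e}$ are pairwise disjoint. For a settled bidder $k$, let $c^k=b_k$ if $h_k=b_k(A_k)$. Otherwise, let $c^k$ be the vector of a tentative offer of hers with positive stake and size $h_k$. Then
\[
\sum_{e=1}^R\ \sum_{k\text{ settled}}\frac{c^k(W_e)}{c^k(M)}\le n .
\]
So there is an index $e$ with $c^k(W_e)\le(n/R)\,c^k(M)=c^k(M)/(12T)$ for all settled $k$. Fix it, and write $W=W_e$ and $B_i=B_{i,e}$. Put $B_i=\emptyset$ if $i$ is not flexible. Every settled bidder $k$ satisfies
\begin{equation}\label{eq:settled}
v_k(A_k\setminus W)\ge\frac{h_k}4\ge\frac{u_k^*}{32K}.
\end{equation}
If $h_k=b_k(A_k)$, this holds because $v_k(A_k\setminus W)\ge b_k(A_k\setminus W)/2$. Otherwise it follows from Lemma~\ref{lem:robust}.

\emph{Step 4: The equilibrium.}
Each bidder $i$ cancels her bids on $W\setminus B_i$ and adds $p^i_j+\zeta$ to her bid on each $j\in B_i$. Call the result $b'$. By \eqref{eq:bonus}, for small enough $\zeta>0$ the added vector is $(1/\lambda)$-conservative. So $b'$ is $(1+\eta)$-conservative.

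In $b'$, bidder $i$ is the only one to bid on $S_i=(A_i\setminus W)\cup B_i$, and she bids on nothing else. Thus $u_i(b')=v_i(S_i)$. By \eqref{eq:bonus} and \eqref{eq:settled} we have $u_i^*\le32K\,v_i(S_i)$ for all $i$, trivially so if $u_i^*=0$. No highest bid has decreased, so the highest bids $\pi'$ in $b'$ satisfy $\pi'\ge p^i$. A deviation from $b'$ in which $i$ wins $X$ therefore gives her
\[
v_i(X)-\pi'(X\setminus S_i)\le v_i(X)-p^i(X)+b_i'(S_i)\le u_i^*+2v_i(S_i)\le(32K+2)\,u_i(b').\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now prove Main Result~\ref{mr:lower}. Both parts adapt the subspace construction of \cite{DK17}.

\begin{theorem}\label{thm:lower}
Fix $\rho>1/2$, and let $m=2^k-1$ for a sufficiently large even $k$. Consider dynamics that start from zero bids and always satisfy $b_i(M)\le2v_i(M)$.
\begin{enumerate}
\item[(a)] There is a subadditive instance on which every lazy $1$-best-response dynamic has welfare $O(\log\log m/\log m)\cdot OPT$ at every step, in every activation order.
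\item[(b)] There is a subadditive instance on which every round-robin dynamic whose updates are all $\rho$-best responses has average welfare $O(\log\log m/\log m)\cdot OPT$ in every round.
\end{enumerate}
\end{theorem}

\begin{proof}
The items are the nonzero vectors of $\mathbb F_2^k$. Let $f(X)$ be the least number of linear functionals such that each $x\in X$ is nonzero under at least one of them. Then $f$ is monotone, subadditive, and at most $k$. For a subspace $U$ of dimension $d$ we have $f(U\setminus\{0\})=d$ and $f(M\setminus U)\le k-d$.

Put $d_0=\lceil3\log k\rceil$. A \emph{block} is the set of nonzero vectors in a subspace of codimension $d_0$. Let $\chi(X)$ be $0$ if $X$ is empty, $2$ if $X$ contains a block, and $1$ otherwise. This function is also monotone and subadditive. A uniformly random block contains any given item with probability at most $2^{-d_0}$. So at any prices $p$, some block costs at most $p(M)/k^3$.

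(a) Take $k$ bidders, each with valuation $f+\chi$. View $\mathbb F_2^k$ as a plane over $\mathbb F_{2^{k/2}}$. Its $2^{k/2}+1\ge k$ lines through the origin give disjoint bundles with $f$-value $k/2$. Hence $OPT\ge k^2/2$.

All bids together are at most $2k(k+2)$, so some block always costs less than $1$. The set won with an exact best response must then contain a block, since otherwise adding the cheap block would increase the utility. Before the first best response the welfare is zero. At any later step, the bidder who made the most recent best response still wins her block, because all updates since then were passes. Every other bidder thus has value at most $d_0+2$. The welfare is at most $k+2+k(d_0+2)=O(k\log k)$.

(b) Take one bidder with valuation $f$ and $k$ small bidders with valuation $\chi/k$. Then $OPT\ge k$. All bids together are at most $2(k+2)$, so a small bidder always has best-response utility at least $(2-o(1))/k$. For large $k$, a $\rho$-best response gives her utility above $1/k$, so she wins a block. After each of the $k$ updates by small bidders in a round, the welfare is therefore at most $d_0+2$. After the remaining update it is at most $k+2$. The average is $O(\log k)$.
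\end{proof}

\section{Concluding Remarks and Outlook}

We have shown that myopic bidders with inertia improve exponentially on the logarithmic loss of best-response dynamics, and that they settle in an approximate pure equilibrium. We have not shown that the doubly logarithmic factors are optimal, and the main open question is whether constant-approximate equilibria always exist. A positive answer would have consequences for fair division. Suppose that $v_i(M)=1$ and that every bidder has $4n$ disjoint bundles of value $1$. Against $2$-conservative bids one of these bundles costs at most $1/2$, so an $\alpha$-approximate equilibrium gives every bidder value at least $1/(2\alpha)$. Constant guarantees of this kind were established only in \cite{FF26,NPS26}.

Two further questions concern the dynamics. Our bids exceed values by a factor $1+\eta$, at an additive cost of $O(\log(1/\eta))$ in the approximation factor, and we do not know whether $\eta=0$ is possible. Also, our polynomial bound on the convergence time allows a small additive error, and it would be interesting to remove it.

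\end{document}
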